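\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^{12}}
\newcommand{\OP}{\mathbb{O}P^{2}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The elliptic genus of string $24$-manifolds]
{A short computation of the elliptic genus on $24$ dimensional string cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Huang proved that the elliptic genus is injective on string cobordism in
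dimension $24$ and found its image. We give a short proof that uses neither their
integral basis nor the Mahowald--Hopkins construction of string manifolds. The
manifolds we need come from power maps of the Hopf bundle over $\CP$ and from a
linear section of a Grassmannian. The existence of a string $24$-manifold with
the indices asked for in Hirzebruch's prize question follows along the way.
\end{abstract}

\maketitle

\section{Introduction}

Characteristic numbers give complete invariants for oriented cobordism
\cite{Wall60} and, once $KO$-theory is admitted, for spin cobordism \cite{ABP67}.
For string cobordism in dimension $24$, Han and Huang \cite{HH24} discovered that
a single genus is enough. It is Ochanine's \emph{elliptic genus} \cite{Och87},
the genus
\[
\phi:\Omega_*^{SO}\longrightarrow \Z[\tfrac12][\delta,\ep],
\qquad |\delta|=4,\quad |\ep|=8,
\]
with logarithm $\int_0^z(1-2\delta t^2+\ep t^4)^{-1/2}\,dt$. The purpose of this
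paper is to give a simpler proof of their theorem.

\begin{theorem}[Han--Huang]\label{main}
The homomorphism $\phi:\Omega_{24}^{String}\to\Z[8\delta,\ep]$ is injective, and
its image has the basis
\[
(8\delta)^6,\qquad 24(8\delta)^4\ep,\qquad (8\delta)^2\ep^2,\qquad 8\ep^3 .
\]
\end{theorem}

The proof in \cite{HH24} rests on an integral basis of $\Omega_{24}^{String}$
obtained in \cite{HH22}. Two members of that basis were produced by Mahowald and
Hopkins \cite{MH02} through homotopy theoretic calculations. The third is a
product with the Cayley plane $\OP$. The fourth is an $\OP$-bundle, whose base
comes from Wall's classification of highly connected manifolds and whose
Pontryagin numbers are computed by the Borel--Hirzebruch algorithm. A twisted
signature identity from \cite{CH15} then converts the indices of these manifolds
into elliptic genera.

Our proof uses neither that basis theorem nor that identity. Its main new step
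replaces the manifolds of Mahowald and Hopkins. Let $H$ be the hyperplane bundle
of $\CP$, whose stable tangent bundle is $13H$. The virtual bundles
\[
14H+H^2-2H^3\qquad\text{and}\qquad 19H-7H^2+H^3
\]
are string. The power maps $H\to H^k$ show that they pull back to the stable
tangent bundles of closed $24$-manifolds, along maps of degrees $9\cdot2^e$ and
$2^7\cdot3^e$. The indices of these manifolds are coefficients of geometric
series, and the unknown exponent $e$ disappears on taking a greatest common
divisor. The use of power maps goes back to Adams \cite{Adams63}, and the index
calculation follows the classical one for complete intersections
(cf.\ \cite{HBJ94}).

For the generator $8\ep^3$ we keep the idea of \cite{HH22} of using an
$\OP$-bundle over an $8$-manifold. We take a linear section of $\Gr_2(\CC^6)$ as
the base and appeal to the multiplicativity of $\phi$, so that $p_1$ is the only
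Pontryagin class to be computed.

Two earlier facts about dimension $24$ are quoted here, as they are in
\cite{HH22}, and we do not reprove them: the abstract isomorphism
$\Omega_{24}^{String}\cong\Z^4$ and the divisibility $24\mid\Ah(M,T)$. They
enter only in the last paragraph of the proof. The realization of all the values
listed in Theorem \ref{main} is independent of them. In particular it gives an
elementary proof of the existence part of Hirzebruch's prize question
\cite{HBJ94}, first settled in \cite{MH02}.

\begin{corollary}[Mahowald--Hopkins]\label{prize}
Some closed string $24$-manifold $M$ has $\Ah(M)=1$ and $\Ah(M,T)=0$.
\end{corollary}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Preliminaries}\label{sec:pre}

This section fixes notation and states the results that we quote. Manifolds are
smooth, closed and oriented. A spin manifold or bundle admits a string structure
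exactly when its class $\frac{p_1}{2}$ vanishes. For a virtual complex bundle $E$
over $M$ put $\Ah(M,E)=\langle\Ah(TM)\ch E,[M]\rangle$. We write
$T=TM\otimes\CC$ and $\widetilde T=T-\CC^{\dim M}$.

The following properties of $\phi$ can be found in \cite{HBJ94}. It specializes
to the signature at $(\delta,\ep)=(1,1)$ and to the $\Ah$-genus at
$(-\frac18,0)$. There are series
\[
8\delta=-1-24q^{1/2}+\cdots,\qquad \ep=q^{1/2}+\cdots
\]
in $\Z[[q^{1/2}]]$ whose substitution turns $\phi(M)$ into
\begin{equation}\label{qexp}
\Ah\Big(M,\bigotimes_{n\ge1}S_{q^n}\widetilde T\otimes
\bigotimes_{n\ge1}\Lambda_{-q^{n-1/2}}\widetilde T\Big)
=\Ah(M)-\Ah(M,\widetilde T)\,q^{1/2}+\cdots.
\end{equation}
For a spin $24$-manifold $M$ define $b(M)=(b_0,b_1,b_2,b_3)$ by
\[
\phi(M)=b_0(8\delta)^6+b_1(8\delta)^4\ep+b_2(8\delta)^2\ep^2+b_3\ep^3 .
\]
The series \eqref{qexp} is integral by the index theorem, and
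$(8\delta)^{6-2i}\ep^i$ is an integral series with leading term $q^{i/2}$. Hence
$b(M)\in\Z^4$. The first two coefficients of \eqref{qexp} and the specialization
to the signature give
\begin{equation}\label{bi}
b_0=\Ah(M),\qquad b_1=-\Ah(M,\widetilde T)-144\,\Ah(M),\qquad
b_3\equiv\Sig(M)\pmod{64}.
\end{equation}

For an $8$-manifold $N$, the two specializations and the formulas
$\Ah=(7p_1^2-4p_2)/5760$ and $\Sig=(7p_2-p_1^2)/45$ give
\begin{equation}\label{dim8}
\begin{split}
\phi(N)&=\Ah(N)(8\delta)^2+\big(\Sig(N)-64\Ah(N)\big)\ep,\\
p_1^2[N]&=4\Sig(N)+896\,\Ah(N).
\end{split}
\end{equation}
Let $B$ be the almost parallelizable $8$-manifold of Milnor and Kervaire
\cite{MK58}, oriented to have signature $-224$. It is string, so \eqref{dim8}
gives
\begin{equation}\label{B}
\phi(B)=(8\delta)^2-288\ep,\qquad b(B^3)=(1,-864,*,*).
\end{equation}

The elliptic genus is multiplicative: $\phi(X)=\phi(F)\phi(N)$ for every bundle
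$F\to X\to N$ with spin fibre and compact connected structure group
\cite{Och88,BT89}. We shall apply this to $F=\OP=F_4/Spin(9)$, which is
$7$-connected and has $\phi(\OP)=\ep^2$ \cite{HS90}. Its isotropy representation
is the real $16$ dimensional spin representation, with weights
$\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$ \cite{BH58}.

Finally, here are the two facts mentioned in the introduction.

\begin{theorem}\label{quoted}\leavevmode
\begin{enumerate}
\item The group $\Omega_{24}^{String}$ is free abelian of rank $4$.
\item For every string $24$-manifold $M$, the index $\Ah(M,T)$ is divisible by
$24$.
\end{enumerate}
\end{theorem}

Part (1) comes from the calculation of Gorbounov and Mahowald \cite{GM95}; for
odd primes see \cite{Gia71,HR95}. Part (2) is in \cite{MH02} and was also
observed by Teichner; see \cite[Section 3]{BS24} for an account.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

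We first construct the manifolds that control $b_1$. For a virtual complex bundle
$\xi$ over $\CP$, let $D(\xi)\subset\Z$ be the set of degrees of maps
$g:M^{24}\to\CP$ such that $TM$ and $g^*\xi$ are stably isomorphic as real
bundles. The identity map shows that $1\in D(13H)$. We write $H^k$ for
$H^{\otimes k}$.

\begin{lemma}\label{power}
Let $k\geq 2$ and $\xi'=\xi+H-H^k$.
\begin{enumerate}
\item If $d\in D(\xi)$, then $kd\in D(\xi')$.
\item If $d\in D(\xi')$, then $k^ed\in D(\xi)$ for all large $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a complex bundle $\nu$ of large rank $r-1$ such that $\nu\oplus H$ is a
stable inverse of $\xi$. Then $\nu\oplus H^k$ is a stable inverse of $\xi'$. By
the Pontryagin--Thom construction, $D(\xi)$ is the image of the Hurewicz map
\[
\pi_{24+2r}\Thom(\nu\oplus H)\longrightarrow
H_{24+2r}\big(\Thom(\nu\oplus H)\big)\cong H_{24}(\CP)=\Z,
\]
and likewise for $\xi'$. The fibrewise map $(w,v)\mapsto(w,v^{\otimes k})$ is
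proper and has degree $k$ on each fibre. It therefore induces a map
\[
\Thom(\nu\oplus H)\longrightarrow\Thom(\nu\oplus H^k)
\]
which, under the Thom isomorphisms, is multiplication by $k$ on $H_*(\CP)$. This
gives (1). Both Thom spaces are simply connected, so by Serre's form of the
Whitehead theorem \cite{Serre53} the map is an isomorphism on
$\pi_*\otimes\Z[\frac1k]$. This gives (2).
\end{proof}

\begin{proposition}\label{Y}
There are string $24$-manifolds $Y_2$, $Y_3$ and integers $i,j\ge0$ with
\[
b(Y_2)=2^i\,(1,-96,*,*),\qquad b(Y_3)=2\cdot3^j\,(1,-108,*,*).
\]
\end{proposition}

\begin{proof}
Put $\xi_2=14H+H^2-2H^3$ and $\xi_3=19H-7H^2+H^3$. Starting from $1\in D(13H)$,
Lemma \ref{power}(1) gives $3^2\in D(15H-2H^3)$ and $2^7\in D(20H-7H^2)$. By
Lemma \ref{power}(2), for some $e\ge12$,
\[
3^2\cdot2^e\in D(\xi_2),\qquad 2^7\cdot3^e\in D(\xi_3).
\]
Let $Y_2$ and $Y_3$ be manifolds realizing these degrees. With $x=c_1(H)$ we have
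$c_1(\xi_2)=10x$, $c_1(\xi_3)=8x$ and
\[
p_1(\xi_2)=(14+4-18)x^2=0,\qquad p_1(\xi_3)=(19-28+9)x^2=0 .
\]
Since the cohomology of $\CP$ has no torsion, both bundles are string. Hence so
are $Y_2$ and $Y_3$.

To find the indices, let $g:M\to\CP$ realize $d\in D(\xi)$, where
$\xi=n_1H+n_2H^2+n_3H^3$ and $n_1+n_2+n_3=13$. Set $s=2\sinh\frac x2$ and
$u=s^2$, so that
\[
2\sinh x=s\sqrt{u+4},\qquad 2\sinh\tfrac{3x}2=s(u+3),\qquad
dx=\frac{2\,ds}{\sqrt{u+4}} .
\]
The classes $\Ah(TM)$ and $\ch\widetilde T$ are the pullbacks of
\begin{align*}
\Ah(\xi)&=\prod_k\Big(\frac{kx}{2\sinh(kx/2)}\Big)^{n_k}
=\frac{2^{n_2}3^{n_3}x^{13}}{s^{13}(u+4)^{n_2/2}(u+3)^{n_3}},\\
G(u)&=\sum_k n_k\big(2\sinh\tfrac{kx}2\big)^2=n_1u+n_2u(u+4)+n_3u(u+3)^2 .
\end{align*}
Write $[u^6]$ for the coefficient of $u^6$ in a power series. For a polynomial
$P(u)$, changing the variable from $x$ to $s$ gives
\begin{equation}\label{res}
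\begin{split}
\big\langle\Ah(TM)\,g^*P,[M]\big\rangle
&=d\cdot\Res_{x=0}\frac{\Ah(\xi)P\,dx}{x^{13}}\\
&=2^{n_2+1}3^{n_3}d\cdot[u^6]\frac{P(u)}{(u+4)^{(n_2+1)/2}(u+3)^{n_3}} .
\end{split}
\end{equation}
If $R$ is a polynomial of degree at most $6$ and $a\neq0$, division with
remainder shows that $[u^6]\,R(u)/(u+a)=R(-a)/a^7$. So for $\deg P\le3$ the value
of \eqref{res} is
\begin{align*}
2^{e+2}\,[u^6]\frac{(u+3)^2P(u)}{u+4}&=2^{e-12}P(-4)&&\text{for }M=Y_2,\\
2\cdot3^{e+1}\,[u^6]\frac{(u+4)^3P(u)}{u+3}&=2\cdot3^{e-6}P(-3)&&\text{for }M=Y_3.
\end{align*}
Taking $P=1$ gives $\Ah(Y_2)=2^{e-12}$ and $\Ah(Y_3)=2\cdot3^{e-6}$. Taking $P=G$
shows that the ratio $\Ah(M,\widetilde T)/\Ah(M)$ is $G(-4)=-56+8=-48$ for $Y_2$
and $G(-3)=-57+21=-36$ for $Y_3$. Now apply \eqref{bi}.
\end{proof}

The next two statements control $b_3$.

\begin{proposition}\label{X}
There is a string $24$-manifold $X$ with $\phi(X)=8\ep^3$.
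\end{proposition}

\begin{proof}
Let $N$ be the intersection of $\Gr_2(\CC^6)$ with four general hyperplanes in
the Pl\"ucker embedding. It has real dimension $8$. The Lefschetz theorem gives
$H_3(N;\Z)=0$, so $H^4(N;\Z)$ has no torsion. Let $U$ be the dual of the
tautological bundle, with Chern roots $y,z$, and put $h=y+z$ and $c=yz$. From
$TN=6U-U\otimes U^*-4\det U$ in $K(N)$ we get
\[
c_1(N)=2h,\qquad p_1(N)=6(y^2+z^2)-2(y-z)^2-4(y+z)^2=-4c .
\]
Thus $N$ is spin, and $\Ah(N)=\chi(N,\mathcal O(-1))=0$ by Riemann--Roch and
Kodaira vanishing. In $\Gr_2(\CC^6)$ the class $c^2$ is dual to the quadric
$\Gr_2(\CC^4)$, so $c^2[N]=2$ and $p_1^2[N]=32$. By \eqref{dim8}, $\Sig(N)=8$ and
$\phi(N)=8\ep$.

The virtual bundle $\det U-U$ has $c_1=0$ and $p_1=2c$. As $\dim N=8$, its
underlying stable real bundle is represented by a spin bundle $V$ of rank $9$.
Let $X\to N$ be the associated bundle with fibre $\OP=F_4/Spin(9)$ and structure
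group $Spin(9)$. By multiplicativity, $\phi(X)=\ep^2\cdot8\ep$.

It remains to see that $X$ is string. The base point of $\OP$ is fixed by
$Spin(9)$ and defines a section $\sigma:N\to X$ with
$\sigma^*TX=TN\oplus\Delta$, where $\Delta$ is the real spinor bundle of $V$. The
bundle $\Delta$ is spin because $Spin(9)$ is simply connected. The identity
\[
\sum\tfrac14(t_1\pm t_2\pm t_3\pm t_4)^2=2(t_1^2+t_2^2+t_3^2+t_4^2)
\]
gives $p_1(\Delta)=2p_1(V)=4c$. So $\sigma^*TX$ is spin with $p_1=0$, and it is
string since $H^4(N;\Z)$ has no torsion. The fibre is $7$-connected, so
$\sigma^*$ is an isomorphism on cohomology in degrees at most $7$, with any
coefficients. Hence $w_2(X)$ and $\frac{p_1}2(X)$ vanish.
\end{proof}

The following lemma is known \cite{MH02,HH22}; we include the standard argument.

\begin{lemma}\label{sig}
The signature of a string $24$-manifold $M$ is divisible by $8$.
\end{lemma}

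\begin{proof}
Since $M$ is spin and $w_4$ is the reduction of $\frac{p_1}2$, the Wu classes
$v_1,v_2,v_4$ vanish. So $Sq^1$, $Sq^2$ and $Sq^4$ are zero as maps into
$H^{24}(M;\Z/2)$. The Adem relations $Sq^{2n+1}=Sq^1Sq^{2n}$,
\[
Sq^{10}=Sq^2Sq^8+Sq^9Sq^1,\qquad Sq^{12}=Sq^4Sq^8+Sq^{11}Sq^1+Sq^{10}Sq^2
\]
show that the same holds for $Sq^{12}$. The intersection form of $M$ is therefore
even and unimodular, so its signature is divisible by $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{prize}]
By \eqref{B} and Proposition \ref{Y}, the classes $[Y_2]-2^i[B^3]$ and
$[Y_3]-2\cdot3^j[B^3]$ have $b_0=0$, and their values of $b_1$ are
\[
2^i\cdot768=24\cdot2^{i+5}\qquad\text{and}\qquad
2\cdot3^j\cdot756=24\cdot63\cdot3^{j}.
\]
The greatest common divisor of these numbers is $24$. So some integral
combination $[Z]$ of the two classes has $b_0=0$ and $b_1=24$. With Proposition
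\ref{X} we obtain
\[
\begin{pmatrix} b(B^3)\\ b(Z)\\ b(B\times\OP)\\ b(X)\end{pmatrix}
=
\begin{pmatrix}
1&-864&*&*\\
0&24&*&*\\
0&0&1&-288\\
0&0&0&8
\end{pmatrix}.
\]
By \eqref{bi} and Lemma \ref{sig}, $b_3$ is divisible by $8$ on all of
$\Omega_{24}^{String}$. Thus the four rows lie in
$L=\Z\oplus24\Z\oplus\Z\oplus8\Z$, and by their triangular shape they generate
$L$. Hence $L\subset b(\Omega_{24}^{String})$. In particular $[B^3]+31[Z]$ has
$(b_0,b_1)=(1,-120)$. Since $b_1=-\Ah(M,T)-120\Ah(M)$ by \eqref{bi}, this proves
Corollary \ref{prize}.

The same formula and Theorem \ref{quoted}(2) show that $b_1$ is always divisible
by $24$. So $b(\Omega_{24}^{String})=L$, which is the assertion about the image
of $\phi$. By Theorem \ref{quoted}(1), $b:\Omega_{24}^{String}\to L$ is a
surjection between free abelian groups of rank $4$, and is therefore injective.
\end{proof}

\end{document}
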